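\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exe}{Example}[section]

\newcommand{\Cyl}{\mathbb{S}^1\times\mathopen]0,\varepsilon\mathclose[}

\title{A short proof of the nonexistence of\\
fractional Brownian fields indexed by cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Venet states that no positive power $d^{2H}$ of the distance on the flat cylinder $\Cyl$ is a negative definite kernel, however small $\varepsilon$ may be. Thus no fractional Brownian field is indexed by this space. We give a one-page proof, which places the coefficients $\pm1$ on four vertical columns of points. The same configurations serve for every $H>0$, and the only tools are the mean value theorem and the integrability of $r^{2H-1}$ at the origin.

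The argument also shows that $\exp(-\lambda d^{2H})$ is not a covariance on the cylinder for any $\lambda>0$ and $H>0$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The definition of fractional Brownian motion makes sense on any metric space $(E,d)$: one asks for a centred Gaussian field whose increments have variance $d^{2H}$. Such a field exists exactly when $d^{2H}$ is a negative definite kernel, and this happens exactly when $2H$ does not exceed a number $\beta_E$, the \emph{fractional index} of $E$ (see Istas \cite{Istas}). In metric geometry this number is known as the supremal negative type. It equals $2$ for Euclidean spaces and $1$ for spheres, the circle included.

Venet \cite{Venet} discovered that the index drops to $0$ as soon as the circle is thickened into a cylinder $\Cyl$. For $H<1/2$ his proof puts $4N$ points with alternating signs on each of $\lfloor N^\beta\rfloor$ parallel circles spaced $N^{-\gamma}$ apart, where $1-2H<\beta<\gamma<1$. Most of the work goes into the interaction between two circles. It is expanded to arbitrary order, uniformly in the spacing, and the unwanted coefficients are shown to vanish by means of a generating function.

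More recently, Doust and Weston \cite{DW} obtained upper bounds for the index of products with a circle factor, and Zhou \cite{Zhou} gave a Fourier-analytic proof that flat tori of dimension at least two have index $0$. Zhou computes the distributional Hessian of $d^{2H}$, shows that its singular part on the cut locus creates positive Fourier coefficients, and passes to finite configurations by approximation. The test measures are then spread over the whole torus, whereas Venet's theorem concerns an arbitrarily thin band.

\medskip
We give here an elementary proof of Venet's theorem for all $\varepsilon>0$ and $H>0$. Take two antipodal pairs on the circle, at a small distance $t$ from each other and with opposite signs, and repeat them at $n=\varepsilon/t$ heights spaced $t$ apart. The pairs of points lying on opposite sides of the cylinder contribute at least a positive constant times $n$ to the quadratic form, while those on the same side contribute $o(n)$. No asymptotic expansion, Fourier analysis or reduction to small $H$ is needed.

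Several ingredients have earlier sources. Stacking copies of a circle configuration is the strategy of \cite{Venet}. Two antipodal pairs with opposite signs were used for $H=1/2$ by Morozova and Chentsov \cite{MC}, and by Venet \cite{Venet2}, who also lets the two pairs approach each other. The positive term comes from the corner of the distance at the antipode. This corner drives the proof in \cite{Zhou}, and it is also the known reason why the Gaussian kernel is not a covariance on the circle (see \cite{Wood,Gneiting,DMO}). Our contribution is the observation that four points per circle suffice for every $H$, which reduces the estimates to a few lines.

\subparagraph{Outline of the article} Section \ref{sec:generalities} fixes the definitions. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:extension} applies the same argument to other functions of the distance.

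\section{Generalities}\label{sec:generalities}

\paragraph{Positive and negative definite kernels} Let $K$ be a real symmetric function on $E\times E$. To finitely many points $x_p\in E$ and coefficients $c_p\in\mathbb{R}$ we associate
\[
Q=\sum_{p,q}c_pc_q\,K(x_p,x_q).
\]
The kernel $K$ is \emph{positive definite} if $Q\geq0$ for all such choices, and \emph{negative definite} if $Q\leq0$ whenever $\sum_p c_p=0$.

\paragraph{Fractional Brownian fields} A centred real Gaussian field $(X_x)_{x\in E}$ is an \emph{$H$-fractional Brownian field} if $\mathbb{E}(X_x-X_y)^2=d^{2H}(x,y)$ for all $x,y\in E$. In that case $\sum_p c_p=0$ implies
\[
\sum_{p,q}c_pc_q\,d^{2H}(x_p,x_q)=-2\,\mathbb{E}\Big(\sum_p c_pX_{x_p}\Big)^2\leq0,
\]
so the field can exist only if $d^{2H}$ is negative definite.

\paragraph{Fractional index} We write $\beta_E$ for the supremum of the exponents $2H>0$ such that $d^{2H}$ is negative definite, with $\beta_E=0$ if there is no such exponent.

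\section{Main result}\label{sec:main}

Let $\mathbb{S}^1=\mathbb{R}/2\pi\mathbb{Z}$, with its arc-length distance $d_{\mathbb{S}^1}$. The geodesic distance of the product metric on $\Cyl$ is
\[
d\big((\theta,z),(\theta',z')\big)=\sqrt{d_{\mathbb{S}^1}(\theta,\theta')^2+(z-z')^2}.
\]

\begin{Thm}[Venet \cite{Venet}]\label{Thm:cylinder}
Let $\varepsilon>0$ and $H>0$. The kernel $d^{2H}$ is not negative definite on $\Cyl$. Consequently no $H$-fractional Brownian field is indexed by this cylinder, and
\[
\beta_{\Cyl}=0.
\]
\end{Thm}

\subsection{Proof of the main result}

We build a configuration of $4n$ points and show that its quadratic form $Q_n$ tends to $+\infty$. Throughout, $n>\varepsilon$ is an integer and
\[
t=\varepsilon/n<1,\qquad F(r)=r^{2H}.
\]

\subsubsection{A configuration on four columns}

Set
\[
(\theta_1,\theta_2,\theta_3,\theta_4)=(0,\ t,\ \pi,\ \pi+t),
\qquad
(c_1,c_2,c_3,c_4)=(1,-1,1,-1),
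\]
and give the coefficient $c_i$ to each of the points
\[
P_i^k=\big(\theta_i,\,(k-\tfrac12)t\big)\in\Cyl,\qquad 1\leq k\leq n.
\]
These $4n$ coefficients sum to zero. Seen from any $\theta_i$, the two angles of the same sign are at distances $0$ and $\pi$, and the two angles of the opposite sign are at distances $t$ and $\pi-t$. Hence
\begin{equation}\label{eq:Q}
Q_n:=\sum_{k,l=1}^n\sum_{i,j=1}^4c_ic_j\,F\big(d(P_i^k,P_j^l)\big)
=4\sum_{k,l=1}^n\big(a_{|k-l|}-b_{|k-l|}\big),
\end{equation}
where for $0\leq m<n$
\begin{align*}
a_m&=F\Big(\sqrt{\pi^2+(mt)^2}\Big)-F\Big(\sqrt{(\pi-t)^2+(mt)^2}\Big),\\
b_m&=F\big(t\sqrt{m^2+1}\big)-F(tm).
\end{align*}

\subsubsection{Two estimates and the conclusion}

\emph{Opposite sides.} The function $\partial_s(s^2+u^2)^H=2Hs(s^2+u^2)^{H-1}$ has a minimum $\kappa>0$ on $[\pi-1,\pi]\times[0,\varepsilon]$, and $\kappa$ does not depend on $n$. By the mean value theorem,
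\begin{equation}\label{eq:a}
a_m\geq\kappa t\qquad(0\leq m<n).
\end{equation}

\noindent\emph{Same side.} The number $b_m$ is the increment of $F$ over the interval $[tm,\,t\sqrt{m^2+1}]$. This interval is contained in $[tm,\,t(m+1)]$ and has length
\[
\frac{t}{m+\sqrt{m^2+1}}\leq\frac{t}{m+1}.
\]
For $0\leq m<n$ these intervals therefore have disjoint interiors, and their union $U_n\subset[0,\varepsilon]$ has measure $|U_n|\leq\varepsilon(1+\ln n)/n$, which tends to $0$. Since $F'(r)=2Hr^{2H-1}$ is integrable on $[0,\varepsilon]$,
\begin{equation}\label{eq:b}
\sum_{m=0}^{n-1}|b_m|\leq\int_{U_n}|F'(r)|\,dr\underset{n\to\infty}{\longrightarrow}0.
\end{equation}

\noindent\emph{Conclusion.} Each value of $|k-l|$ occurs at most $2n$ times in \eqref{eq:Q}. From \eqref{eq:a}, \eqref{eq:b} and $nt=\varepsilon$ we get
\begin{equation}\label{eq:end}
Q_n\geq4n\Big(\kappa\varepsilon-2\sum_{m=0}^{n-1}|b_m|\Big)
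\underset{n\to\infty}{\longrightarrow}+\infty.
\end{equation}
Thus $Q_n>0$ for large $n$, and $d^{2H}$ is not negative definite. \qed

\begin{Rem}
The limit in \eqref{eq:b} can be made explicit. If $H\leq1/2$ then $F'$ is nonincreasing, so the integral is at most $\int_0^{|U_n|}F'=|U_n|^{2H}$. If $H\geq1/2$ it is at most $2H\varepsilon^{2H-1}|U_n|$.
\end{Rem}

\begin{Rem}
The results of \cite{Venet} on Riemannian products and on Gromov--Hausdorff discontinuity use only the statement of Theorem \ref{Thm:cylinder}, so the proof above can be substituted there. The bounds of \cite{Venet} for perturbed distances use the original configuration, and we do not revisit them.
\end{Rem}

\section{Extension of the result to other kernels}\label{sec:extension}

The proof used the function $F$ only near $0$ and near $\pi$, and it gives the following statement at little extra cost. On flat tori, the method of Zhou \cite{Zhou} also treats general increasing functions of the distance, under an integrability condition on their second derivative.

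\begin{Thm}\label{Thm:general}
Let $F:[0,+\infty\mathclose[\to\mathbb{R}$ be absolutely continuous on a neighbourhood of $0$ and of class $C^1$ on a neighbourhood of $\pi$, with $F'(\pi)\neq0$. Then for every $\varepsilon>0$ the kernel $F(d)$ is neither negative definite nor positive definite on $\Cyl$.
\end{Thm}

\begin{proof}
If $F(d)$ is positive definite then $-F(d)$ is negative definite, and $-F$ satisfies the same hypotheses as $F$. So it is enough to rule out negative definiteness.

Let $\sigma=\pm1$ be the sign of $F'(\pi)$. Negative definiteness passes to subsets, so we may decrease $\varepsilon$ until $\varepsilon<1$, $F$ is absolutely continuous on $[0,\varepsilon]$, and $\sigma F'$ is continuous and positive on $[\pi-\varepsilon,\pi+\varepsilon]$.

Keep the points $P_i^k$ and take $(c_1,c_2,c_3,c_4)=(1,-1,\sigma,-\sigma)$. The coefficients still sum to zero, and \eqref{eq:Q} holds with $\sigma a_m$ in place of $a_m$. For $(s,u)\in[\pi-\varepsilon,\pi]\times[0,\varepsilon]$ the number $r=\sqrt{s^2+u^2}$ lies in $[\pi-\varepsilon,\pi+\varepsilon]$, so
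\[
\sigma\,\partial_sF\big(\sqrt{s^2+u^2}\big)=\sigma F'(r)\,\frac{s}{r}
\]
has a minimum $\kappa>0$ on this rectangle. As $t\leq\varepsilon$, we obtain $\sigma a_m\geq\kappa t$. Estimate \eqref{eq:b} holds because $F$ is absolutely continuous on $[0,\varepsilon]$, and \eqref{eq:end} follows as before.
\end{proof}

\begin{Exe}
Theorem \ref{Thm:general} applies to $F(r)=\exp(-\lambda r^{2H})$ for all $\lambda>0$ and $H>0$. In particular there is no $\lambda>0$ for which the exponential kernel $e^{-\lambda d}$ is a covariance on $\Cyl$.
\end{Exe}

\end{document}
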